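\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Yb}{\overline{Y}}

\title{Superquadratic BSDE With Path-Dependent Data:\\ Solvability and the Exact Threshold of Well-Posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider scalar backward stochastic differential equations (BSDEs) whose generator grows faster than quadratically in $z$. For growth of order $p>2$ and data with modulus of continuity $\mu$ in the Brownian path, we show that there is a unique solution with $|Z|^{p-1}$ in BMO whenever $\int_0^1(\mu(r)/r)^{2p-2}r\,dr<\infty$. This test is exact, and no convexity is needed. For coercive generators, the limit of the Lipschitz approximations solves the equation down to the H\"older exponent $(p-2)/(p-1)$, inclusive, and may fail to do so at every smaller exponent. For superquadratic generators $g(z)$ we also characterize the terminal values which admit a solution. It follows that every bounded continuous functional of the path admits a bounded solution for every continuous $g$, whatever its growth.
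\end{abstract}

\noindent\textbf{Key words:} Backward stochastic differential equation; superquadratic growth; exponential transformation; supersolution; comparison theorem.

\medskip
\noindent\textbf{AMS Classification:} 60H10, 60H20.

\section{Introduction}

We work on the space $\Omega$ of continuous paths from $[0,T]$ to $\R^d$ which start at $0$, with the Wiener measure $P$, the coordinate process $B$ and its augmented filtration $(\F_t)_{t\le T}$.

The scalar BSDE with terminal value $\xi$ and generator $f$ is
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s,\qquad t\le T.
\end{equation}
Pardoux and Peng \cite{PP} solved it for Lipschitz $f$, and Kobylanski \cite{Ko} for bounded $\xi$ and $f$ of quadratic growth in $z$. Essaky, Hassani and Ouknine \cite{EHO} showed that, for the equation reflected between two barriers, the quadratic coefficient may be an arbitrary adapted right continuous process with left limits, and that no integrability is needed.

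Beyond quadratic growth this theory breaks down. Delbaen, Hu and Bao \cite{DHB} considered a convex generator $g(z)$ with $\limsup_{|z|\to\infty}g(z)/|z|^2=\infty$. They proved that some bounded $\xi$ admit no bounded solution, that bounded solutions are not unique, and that a monotone limit of solutions need not be a solution. The known existence theorems are of two kinds. The first concerns Markovian equations with additive noise \cite{DHB,Ri,MR}. The second, due to Cheridito and Nam \cite{CN}, concerns data with bounded Malliavin derivative, such as Lipschitz functionals of the path. Both rest on a pointwise bound for $Z$ before time $T$. For convex generators there is also a theory of minimal supersolutions \cite{DHK}, with abstract sufficient conditions under which they are solutions \cite{DHB,DKRT}. The survey \cite{FHT} describes the state of the subject.

These works leave two questions which, to our knowledge, have remained open. Which terminal values admit a solution? How regular must path-dependent data be for the equation to be well posed? Theorem \ref{T3} answers the first question for generators $g(z)$. Theorems \ref{T1} and \ref{T2} answer the second for generators of polynomial growth. For growth of order $p$ they replace the Lipschitz condition of \cite{CN} by a H\"older condition whose critical exponent is
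\[
\alpha=\frac{p-2}{p-1}.
\]

Our main tool is the exponential change of \cite{EHO}. There the unknown lies between two barriers. It is centred at a semimartingale lying between them, and is exponentiated with a coefficient $m$ large enough to absorb the quadratic growth. No single $m$ can do this for a superquadratic generator, so we perform the change once on each dyadic scale. On $\{|z|\le2^n\}$ the generator is quadratic, with coefficient of order $2^{n(p-2)}$. A sup-convolution of the data provides the semimartingale, together with two barriers at a distance of order $\eps_n$ from it. The outcome depends on the products $\lambda_n=2^{n(p-2)}\eps_n$, and we treat four cases:
\begin{enumerate}
\item $\sum\lambda_n^2<\infty$. There is a unique solution with $|Z|^{p-1}$ in BMO.
\item $\sum\lambda_n^2=\infty$. Such a solution may fail to exist.
\item $(\lambda_n)$ has a bounded subsequence. For coercive $f$ the approximations still converge to a solution.
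\item $(\lambda_n)$ grows geometrically. The limit may have a singular drift.
\end{enumerate}

Several other ingredients are borrowed. Exponential test functions go back to \cite{Ko}, and the use of inf- and sup-convolutions for BSDEs to \cite{LS}. The first part of Lemma \ref{Llip} is a variant of the estimate of \cite{CN}, and its second part is related to the estimates of \cite{Ri,BR} for quadratic generators. The exponent $\alpha$ and the profile $x^\alpha$ are familiar from viscous Hamilton--Jacobi equations \cite{LL,CLP}. The cancellation at a running extremum, which we use twice, is that of Az\'ema and Yor \cite{AY}. The idea of pushing a solution with very large values of $Z$ comes from the non-uniqueness proof in \cite{DHB}.

Section 2 contains the assumptions and the results. Section 3 presents the exponential change and the approximations. The four cases are treated in Section 4, and the solvability criterion is proved in Section 5. The appendix contains the comparison theorem used throughout.

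\section{Statements and main results}

\subsection{Notations}
We fix $p>2$, and $\alpha=(p-2)/(p-1)$.
\begin{itemize}
\item $\E_\tau$ is the conditional expectation given $\F_\tau$, and $L^{\infty-}=\bigcap_{q<\infty}L^q$.
\item $\|\cdot\|_\infty$ is the uniform norm. We write rcll for ``right continuous with left limits''.
\item $H$ is the space of absolutely continuous $h\in\Omega$, with norm $\|h\|_1=\int_0^T|\dot h_t|\,dt$. For a functional $X$ we write $X^h(\omega)=X(\omega+h)$.
\item For a predictable process $X$, the BMO norm is given by
\[
\|X\|_*^2=\sup_\tau\Big\|\E_\tau\int_\tau^T|X_t|^2dt\Big\|_\infty,
\]
where $\tau$ runs over stopping times.
\item $C$ and $c$ are positive constants. They may change from line to line and never depend on the index $n$.
\end{itemize}

\subsection{Definitions}
\begin{definition}
A \emph{solution} of \eqref{bsde} is a pair $(Y,Z)$, with $Y$ continuous and adapted and $Z$ predictable, such that $\int_0^T(|Z_t|^2+|f(t,Y_t,Z_t)|)\,dt<\infty$ and \eqref{bsde} holds a.s.
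\begin{enumerate}
\item It is \emph{regular} if $\big\||Z|^{p-1}\big\|_*<\infty$.
\item It is \emph{minimal} if $\sup_tY_t^-\in L^{\infty-}$ and $Y$ lies below every other solution with this property.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{supersolution} for a generator $g(z)$ is an adapted rcll process
\[
U_t=U_0-\int_0^tg(Z^U_s)\,ds-K_t+\int_0^tZ^U_s\,dB_s,\qquad t\le T,
\]
where $K$ is nondecreasing, $Z^U$ is predictable and $\int_0^T(|Z^U_s|^2+|g(Z^U_s)|)\,ds<\infty$ a.s.
\end{definition}

\begin{definition}
A \emph{modulus} is a continuous, concave, nondecreasing function $\mu$ on $[0,\infty)$ with $\mu(0)=0$ and $\mu(r)/r\to\infty$ as $r\to0$. Data with modulus $C(r^\beta+r)$, where $0<\beta<1$, are called \emph{$\beta$-H\"older}.
\end{definition}

\subsection{Assumptions and remarks}
Let $\kappa>0$ be a constant and $\mu$ a modulus. We put $c_0=(1+T)e^{\kappa T}$.

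\medskip\noindent\textbf{(A.1)} The function $f(t,\omega,y,z)$ is Borel and depends on $\omega$ only through $\omega_{\cdot\wedge t}$. The process $f(\cdot,0,0)$ is bounded, and
\[
|f(t,y,z)-f(t,y',z')|\le\kappa|y-y'|+\kappa(1+|z|+|z'|)^{p-1}|z-z'|.
\]

\noindent\textbf{(A.2)} One of the following two conditions holds.
\begin{itemize}
\item[\textbf{(a)}] $\xi\in L^{\infty-}$ is Borel and, for all $(t,\omega,y,z)$ and $h\in H$,
\[
|\xi(\omega+h)-\xi(\omega)|\le\mu(\|h\|_1),\qquad|f(t,\omega+h,y,z)-f(t,\omega,y,z)|\le\mu(\|h\|_1).
\]
\item[\textbf{(b)}] $f=g(z)$ is convex and $\xi=\varphi(X)$. Here $\varphi$ is a bounded functional on continuous paths with $|\varphi(x)-\varphi(x')|\le\mu(\|x-x'\|_\infty)$. The vector process $X$ solves $dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dB_t$, where $b$ and $\sigma$ are bounded, Borel, and Lipschitz in $x$ uniformly in $t$.
\end{itemize}

\noindent\textbf{(A.3)} $f(t,y,z)\ge\kappa^{-1}|z|^p-\kappa(1+|y|)$.

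\begin{remark}
\begin{enumerate}
\item Since $\|h\|_\infty\le\|h\|_1$, the inequalities in (A.2)(a) hold for data with modulus $\mu$ in the uniform norm. This case requires no convexity, no sign condition on $f$ and no bound on $\xi$.
\item In (A.2)(b) the noise may be multiplicative and degenerate.
\item By \cite{DHB}, uniqueness can hold only in a restricted class. Regular solutions are the analogue of the class $\|Z\|_*<\infty$ of the quadratic theory: the coefficient of the linearized equation is in BMO.
\end{enumerate}
\end{remark}

\subsection{The main results}
Under (A.1) and (A.2), the data are uniform limits of data which have regular solutions. These solutions converge uniformly to a continuous process $\Yb$ which does not depend on the approximation (Proposition \ref{Papp}). We call $\Yb$ the \emph{limit process}.

\begin{theorem}\label{T1}
\begin{enumerate}
\item Assume (A.1), (A.2) and
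\begin{equation}\label{test}
\int_0^1\Big(\frac{\mu(r)}r\Big)^{2p-2}r\,dr<\infty.
\end{equation}
Then \eqref{bsde} has exactly one regular solution, and its first component is $\Yb$.
\item Let $d=1$, let $f=|z|^p$, and let $\mu$ be a modulus for which \eqref{test} fails. Then there is a bounded $\xi$, with modulus $\mu$ in the uniform norm, for which \eqref{bsde} has no regular solution.
\end{enumerate}
\end{theorem}

For $\beta$-H\"older data, \eqref{test} means $\beta>\alpha$. The next result describes what happens at and below this exponent.

\begin{theorem}\label{T2}
\begin{enumerate}
\item Assume (A.1)--(A.3) and $\liminf_{r\to0}\mu(r)r^{-\alpha}<\infty$. Then $\Yb$ is the first component of a solution of \eqref{bsde}. If $f$ is convex in $z$, this solution is minimal.
\item Let $d=1$, $f=|z|^p$ and $0<\beta<\alpha$. Then there is a $\xi$, $\beta$-H\"older in the uniform norm, for which $\Yb$ is not the first component of a solution, and \eqref{bsde} has no minimal solution.
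\end{enumerate}
\end{theorem}

The last theorem and its corollary do not use (A.1)--(A.3).

\begin{theorem}\label{T3}
Let $f=g(z)$ be continuous, with $\limsup_{|z|\to\infty}g(z)/|z|^2=+\infty$.
\begin{enumerate}
\item Let $\xi$ be any real $\F_T$-measurable random variable. Then \eqref{bsde} has a solution if and only if there is a supersolution $U$ with $U_{T-}=\xi$. Given such a $U$ and $\eps>0$, there is a solution with
\begin{equation}\label{tube}
U_t\le Y_t\le\eps+\sup_{(t-\eps)^+\le s\le t}U_s,\qquad t<T.
\end{equation}
\item Let $\xi$ be bounded and $g$ bounded below. Let $Y^{(n)}$ solve the Lipschitz BSDE with terminal value $\xi$ and generator $g_n(z)=\inf_{z'}\{g(z')+n|z-z'|\}$, and put $\underline Y=\sup_nY^{(n)}$. Then \eqref{bsde} has a solution with $Y$ bounded if and only if $\lim_{t\uparrow T}\underline Y_t=\xi$ a.s.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
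Let $g:\R^d\to\R$ be any continuous function. Let $X$ be a vector It\^o process with bounded drift and diffusion coefficients, and let $\varphi$ be a bounded continuous functional on paths. Then \eqref{bsde}, with $f=g(z)$ and $\xi=\varphi(X)$, has a solution with $Y$ bounded.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item For convex $g$ with conjugate $g^*$, the duality formula of \cite{EPQ} puts the criterion of Theorem \ref{T3} in the form
\[
\lim_{t\uparrow T}\ \operatorname*{ess\,sup}_q\ \E^q_t\Big[\xi-\int_t^Tg^*(q_s)\,ds\Big]=\xi .
\]
Here $q$ runs over bounded predictable processes, and $B$ has drift $q$ under $\E^q$.
\item Theorem \ref{T1} is exact for every modulus, whereas Theorem \ref{T2} is exact only on the H\"older scale. Theorem \ref{T3} and Corollary \ref{Cor} make no claim of uniqueness.
\end{enumerate}
\end{remark}

\section{Exponential change and approximations}

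\subsection{The exponential change}
We use the change of \cite{EHO} in the following form, which keeps track of the product of the quadratic coefficient and the distance between the barriers.

\begin{lemma}\label{Lexp}
Let $D$ be a continuous semimartingale with $|D|\le\eps$ and
\[
dD_t=dK_t-\phi_t\,dt+\zeta_t\,dB_t,\qquad\phi\le\eta+m|\zeta|^2,
\]
where $K$ is continuous and nondecreasing, $\eta\ge0$ is a process and $m>0$ is a constant. Then, for every stopping time $\tau$,
\[
\E_\tau\Big[K_T-K_\tau+m\int_\tau^T|\zeta_t|^2dt\Big]\le e^{8m\eps}\Big(2\eps+\E_\tau\int_\tau^T\eta_t\,dt\Big).
\]
\end{lemma}

\begin{proof}
The process $e_t=\exp(4m(D_t-\eps))$ takes its values in $[e^{-8m\eps},1]$, an interval of length at most $8m\eps$. By It\^o's formula,
\[
de_t\ge4m\,e_t\big(dK_t+m|\zeta_t|^2dt-\eta_t\,dt+\zeta_t\,dB_t\big).
\]
Divide by $4m$, localize the stochastic integral, take conditional expectations and use monotone convergence.
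\end{proof}

\subsection{Lipschitz data}

\begin{lemma}\label{Lshift}
Let $Y_0$ be a constant and $dY=-\phi\,dt+Z\,dB$, with $\E\int_0^T(\phi^2+|Z|^2)\,dt<\infty$. Suppose that
\[
\E_t[Y_s-Y^h_s]\le M\nu(s-t)
\]
whenever $t<s$, $0<\nu\le1$, $|e|=1$ and $\dot h=\nu e1_{[t,s]}$. Then $|Z|\le M$ a.e.
\end{lemma}

\begin{proof}
Put $\delta=s-t$ and $G=e\cdot(B_s-B_t)$. The Cameron--Martin formula gives $\E_tY^h_s=\E_t[Y_s\exp(\nu G-\nu^2\delta/2)]$. Let $\nu\to0$, for $e$ and for $-e$. We get $|\E_t[Y_sG]|\le M\delta$. On the other hand,
\[
\E_t[Y_sG]=\E_t\int_t^se\cdot Z_r\,dr-\E_t\Big[G\int_t^s\phi_r\,dr\Big].
\]
The last term has $L^1$ norm at most $\delta(\E\int_t^s\phi^2dr)^{1/2}=o(\delta)$. Divide by $\delta$ and let $s\downarrow t$. Lebesgue's differentiation theorem gives $|e\cdot Z_t|\le M$ a.s. for a.e. $t$. It remains to let $e$ run over a countable dense set.
\end{proof}

\begin{lemma}\label{Llip}
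Assume (A.1), and (A.2) with $\mu(r)$ replaced by $Rr$. Then \eqref{bsde} has a solution with $|Z|\le c_0R$ in case (a), and with $|Z|\le CR$ in case (b). The constant $C$ depends only on $g,b,\sigma,T$ and a bound for $|\varphi|$.
\end{lemma}

\begin{proof}
Below, $t$, $s$ and $h$ are as in Lemma \ref{Lshift}.

\emph{Case (a).} Replace $f(t,y,z)$ by $f(t,y,\pi z)$, where $\pi$ is the projection on the ball of radius $c_0R$. This Lipschitz BSDE has a solution $(Y,Z)$ with $\sup|Y|\in L^{\infty-}$ \cite{PP,EPQ}, and then $\sup|Y^h|\in L^{\infty-}$ as well. On $[s,T]$, where $\dot h=0$, the pair $(Y^h,Z^h)$ solves the same equation with the data evaluated at $\omega+h$. Theorem \ref{Tcomp} gives $|Y_s-Y^h_s|\le c_0R\|h\|_1$. By Lemma \ref{Lshift}, $|Z|\le c_0R$, so the projection is inactive.

\emph{Case (b).} For large $N$ put $g^N(z)=\sup_{|q|\le N}\{q\cdot z-g^*(q)\}$. This function is Lipschitz, $g^N(0)=g(0)$, and $g^N=g$ on any given ball once $N$ is large enough. Let $(Y,Z)$ solve the BSDE with generator $g^N$. Then $|Y|\le\|\varphi\|_\infty+T|g(0)|$. It suffices to prove that $|Z|\le CR$ with $C$ independent of $N$.

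Choose a predictable $q$, with $|q|\le N$, which attains the supremum at $z=Z$. Let $Q$ be the probability under which $B^Q=B-\int q\,dr$ is a Brownian motion. Then $dY=g^*(q)\,dr+Z\,dB^Q$. The process $A=\int(g^*(q)+g(0))\,dr$ is nondecreasing and, since $Y$ is bounded, $\E^Q_\tau[A_T-A_\tau]\le M$ with $M>0$ independent of $N$ and $R$. The energy inequalities give $\E^Q_\tau\exp((A_T-A_\tau)/2M)\le2$. As $g^*(q)\ge L|q|-\max_{|z|\le L}g$ for every $L$, we obtain
\begin{equation}\label{expq}
\E^Q_s\exp\Big(L\int_s^T|q_r|\,dr\Big)\le C_L\qquad\text{for every }L>0.
\end{equation}

Since $g^N(Z^h)\ge q\cdot Z^h-g^*(q)$, the bounded process $Y-Y^h$ is a $Q$-submartingale on $[s,T]$. With $\Delta=X-X^h$ this gives $Y_s-Y_s^h\le R\,\E^Q_s\|\Delta\|_\infty$. On $[s,T]$ both $X$ and $X^h$ solve the given SDE. Hence, for some $L$ depending only on the Lipschitz constants of $b$ and $\sigma$,
\[
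V_r=|\Delta_r|^4\exp\Big(-L\int_s^r(1+|q_u|)\,du\Big)
\]
is a nonnegative $Q$-supermartingale. The maximal inequality yields $\E^Q_s\sup_{r\ge s}V_r^{1/2}\le2|\Delta_s|^2$. By \eqref{expq} and the Cauchy--Schwarz inequality, $\E^Q_s\sup_{r\ge s}|\Delta_r|\le C|\Delta_s|$. Therefore
\[
Y_s-Y^h_s\le CR\sup_{r\le s}|\Delta_r|.
\]
Finally, $\Delta=0$ on $[0,t]$, and $X^h$ solves the SDE with the additional drift $\sigma(r,X^h_r)\dot h_r$. As $\sigma$ is bounded, the usual SDE estimate gives $\E_t\sup_{r\le s}|\Delta_r|\le C\|h\|_1$. Lemma \ref{Lshift} completes the proof.
\end{proof}

\subsection{Approximations}
Fix an integer $n_0\ge0$ with $2^{n_0}>\mu(1)$. The function $\mu(r)/r$ is nonincreasing. Hence, for $n\ge n_0$, the set $\{r>0:\mu(r)\ge2^nr\}$ is an interval $(0,r_n]$ with $0<r_n<1$. Put
\[
\eps_n=\mu(r_n)=2^nr_n,\qquad\lambda_n=2^{n(p-2)}\eps_n=2^{n(p-1)}r_n.
\]

\begin{lemma}\label{Lnum}
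\begin{enumerate}
\item $\eps_n$ is nonincreasing and tends to $0$, and $\sup_{r\ge0}\{\mu(r)-2^nr\}\le\eps_n$.
\item Condition \eqref{test} holds if and only if $\sum_n\lambda_n^2<\infty$.
\item If $\liminf_{r\to0}\mu(r)r^{-\alpha}<\infty$, then $\liminf_n\lambda_n<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The sequence $r_n$ decreases and $r_n\le2^{-n}\mu(1)$. The quantity $\mu(r)-2^nr$ is at most $\mu(r_n)$ for $r\le r_n$, and is negative for $r>r_n$.

2. We have
\[
\sum_n\lambda_n^2=\int_0^{r_{n_0}}2r\sum_{n\ge n_0,\ 2^n\le\mu(r)/r}2^{n(2p-2)}\,dr,
\]
and the inner sum is comparable to $(\mu(r)/r)^{2p-2}$.

3. Suppose that $\mu(r)\le\Lambda r^\alpha$ for some small $r$, and let $n$ be the least integer with $2^n>\Lambda r^{\alpha-1}$. Then $r_n<r$. Since $(\alpha-1)(p-1)=-1$, we get $\lambda_n\le(2\Lambda)^{p-1}$.
\end{proof}

\begin{proposition}\label{Papp}
Assume (A.1) and (A.2). For $n\ge n_0$ there are data $(\xi^n,f^n)$, with $f^n$ satisfying (A.1), and corresponding solutions $(Y^n,Z^n)$ such that
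\[
0\le\xi^n-\xi\le\eps_n,\qquad0\le f^n-f\le\eps_n,\qquad|Z^n|\le C2^n.
\]
There is a continuous adapted process $\Yb$ such that
\begin{equation}\label{bar}
|Y^k-Y^n|\le c_0\eps_n\quad(k\ge n),\qquad|\Yb-Y^n|\le c_0\eps_n.
\end{equation}
If $(Y',Z')$ is a regular solution for data $(\xi',f')$ with $|\xi'-\xi|\le\eps$ and $|f'-f|\le\eps$, then $|Y'-\Yb|\le c_0\eps$.
\end{proposition}

\begin{proof}
In case (a) put
\[
\xi^n(\omega)=\sup_{h\in H}\{\xi(\omega+h)-2^n\|h\|_1\},\qquad f^n(t,\omega,y,z)=\sup_{h\in H}\{f(t,\omega+h,y,z)-2^n\|h\|_1\}.
\]
By continuity in $h$, the suprema can be restricted to a countable dense set, so they are Borel. The function $f^n$ inherits (A.1), and both $\xi^n$ and $f^n$ are $2^n$-Lipschitz along $H$. In case (b) put $f^n=g$ and $\xi^n=\varphi^n(X)$, where $\varphi^n(x)=\sup_{x'}\{\varphi(x')-2^n\|x-x'\|_\infty\}$. This functional is $2^n$-Lipschitz and bounded by $\|\varphi\|_\infty$.

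The bounds on the data follow from Lemma \ref{Lnum}, and the solutions are given by Lemma \ref{Llip}. They are regular, so the other assertions follow from Corollary \ref{Ccomp}.
\end{proof}

We shall also use the following consequence of (A.1):
\begin{equation}\label{incr}
|f(t,y,z+\zeta)-f(t,y,z)|\le C(1+|z|)^{p-1}|\zeta|+C|\zeta|^p.
\end{equation}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Existence of a regular solution: the ``$\sum\lambda_n^2<\infty$'' case}
We prove Theorem \ref{T1}.1. By Corollary \ref{Ccomp} there is at most one regular solution, so only existence is in question. Put
\[
\zeta^n=Z^{n+1}-Z^n,\qquad N_n=\big\||Z^n|^{p-1}\big\|_*<\infty .
\]

\emph{Step 1: one scale.} The process $D=Y^{n+1}-Y^n$ satisfies $|D|\le c_0\eps_n$ and $dD=-\phi\,dt+\zeta^ndB$. By \eqref{incr} and $|\zeta^n|\le C2^n$,
\[
\phi\le C\eps_n+C(1+|Z^n|)^{p-1}|\zeta^n|+C2^{n(p-2)}|\zeta^n|^2.
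\]
The sequence $(\lambda_n)$ is bounded, so $2^{n(p-2)}\le C/\eps_n$. Young's inequality then gives
\[
\phi\le C\eps_n(1+|Z^n|^{2p-2})+m|\zeta^n|^2,\qquad m=C/\eps_n.
\]
The product $m\eps_n$ does not depend on $n$, and Lemma \ref{Lexp} yields
\begin{equation}\label{one}
\|\zeta^n\|_*^2\le C\eps_n^2(1+N_n^2).
\end{equation}

\emph{Step 2: all scales.} Let $S_n=\big(\sum_{k=n_0}^{n-1}2^{2k(p-2)}|\zeta^k|^2\big)^{1/2}$. For $k<n$ we have, pointwise,
\[
|\zeta^k|\le\min\{C2^k,\ 2^{-k(p-2)}S_n\}.
\]
Use the first bound when $2^{k(p-1)}\le S_n$ and the second otherwise. Summing two geometric series gives $\sum_{k<n}|\zeta^k|\le CS_n^{1/(p-1)}$. Since $Z^{n_0}$ is bounded, $|Z^n|^{2p-2}\le C(1+S_n^2)$. Together with \eqref{one}, this gives
\[
N_n^2\le C+C\sum_{k=n_0}^{n-1}\lambda_k^2(1+N_k^2).
\]
By the discrete Gronwall lemma, $\sup_nN_n<\infty$.

\emph{Step 3: identification of the limit.} Now \eqref{one} gives $\|\zeta^n\|_*\le C\eps_n\le C2^{-n(p-2)}$. Hence $Z^n$ converges in $L^2(dt\times dP)$ to a process $Z$, and $\||Z|^{p-1}\|_*<\infty$ by Fatou's lemma. By (A.1) and the Cauchy--Schwarz inequality,
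\[
\E\int_0^T|f^n(t,Y^n_t,Z^n_t)-f(t,\Yb_t,Z_t)|\,dt\le C\eps_n+C\Big(\E\int_0^T|Z^n_t-Z_t|^2dt\Big)^{1/2}\longrightarrow0.
\]
So $(\Yb,Z)$ is a regular solution. \qed

\subsection{Non-existence of a regular solution: the ``$\sum\lambda_n^2=\infty$'' case}
We prove Theorem \ref{T1}.2. Condition \eqref{test} is unchanged when $\mu$ is divided by a constant, so it suffices to construct $\xi$ with modulus $12\mu$.

\emph{Step 1: the terminal value.} Divide the indices into the finite classes $\{n:2^{-j-1}<\eps_n\le2^{-j}\}$, and let $\mathcal N$ consist of the largest index of each nonempty class. If $n^*$ is the largest index in the class of $n$, then $\lambda_n\le2\cdot2^{-(n^*-n)(p-2)}\lambda_{n^*}$. Hence $\sum_{n\in\mathcal N}\lambda_n^2=\infty$. For $n\in\mathcal N$ put
\[
\lambda_n'=\lambda_n\wedge1,\qquad a_n=2^{-n(p-2)}\lambda'_n\le\eps_n,\qquad b_n=2^{-n}a_n .
\]
We still have $\sum_{n\in\mathcal N}\lambda_n'^2=\infty$. After discarding finitely many indices, we can choose disjoint intervals $I_n=[s_n,t_n]\subset[0,T]$ of length $b_n^2$. Define the bounded variable
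\[
\xi=\sum_{n\in\mathcal N}\chi_n,\qquad\chi_n=a_n\sin\big((B_{t_n}-B_{s_n})/b_n\big).
\]
If $\|\omega-\omega'\|_\infty\le\delta$, then $|\xi(\omega)-\xi(\omega')|\le2\sum_{n\in\mathcal N}\min\{\eps_n,2^n\delta\}$. When $r_n\ge\delta$ we have $2^n\delta\le\mu(\delta)$, so these terms of the sum add up to at most $2\mu(\delta)$. When $r_n<\delta$ we have $\eps_n\le\mu(\delta)$, and there is at most one index in each class, so these terms add up to at most $4\mu(\delta)$. Thus $\xi$ has modulus $12\mu$.

\emph{Step 2: the limit process.} The variable $\chi_n$ is $2^n$-Lipschitz along $H$. Apply Lemma \ref{Llip} on $I_n$ to the Brownian motion $B-B_{s_n}$, and extend the solution constantly in time outside $I_n$. We obtain a solution $(y^n,z^n)$ with terminal value $\chi_n$, such that $y^n_0$ is deterministic, $|y^n|\le a_n$ and $|z^n|\le C2^n1_{I_n}$.

The $z^n$ have disjoint supports, so finite sums of these pairs are regular solutions. Proposition \ref{Papp} gives $\Yb=\sum_ny^n$. If a regular solution $(Y,Z)$ exists, then $Y=\Yb$, and therefore $Z=z^n$ on $I_n$.

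\emph{Step 3: a lower bound.} We have $\chi_n-y_0^n=\int_{I_n}z^ndB-\int_{I_n}|z^n|^pdt$. The left side has $L^2$ norm at least $ca_n$. Moreover,
\[
\int_{I_n}|z^n|^pdt\le C2^{n(p-1)}b_n\Big(\int_{I_n}|z^n|^2dt\Big)^{1/2},\qquad2^{n(p-1)}b_n=\lambda_n'\le1.
\]
Hence $\E\int_{I_n}|z^n|^2dt\ge ca_n^2$. By Jensen's inequality,
\[
\E\int_{I_n}|z^n|^{2p-2}dt\ge c\,b_n^2(a_n/b_n)^{2p-2}=c\lambda_n'^2.
\]
Summing over $n$ gives $\E\int_0^T|Z|^{2p-2}dt=\infty$, which contradicts regularity. \qed

\subsection{Existence of a solution: the ``critical'' case}
We prove Theorem \ref{T2}.1.

\emph{Step 1: the limit has a nondecreasing defect.} Take expectations in the equation for $Y^n$, and use $f^n\ge f$, (A.3) and \eqref{bar}. This gives $\E\int_0^T|Z^n|^pdt\le C$, and hence $\E\int_0^T|f^n(t,Y^n,Z^n)|\,dt\le C$. It\^o's formula for $(Y^k-Y^n)^2$ and \eqref{bar} then show that
\[
\E\int_0^T|Z^k-Z^n|^2dt\le C\eps_n\qquad(k\ge n).
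\]
Let $Z$ be the limit of $Z^n$ in $L^2(dt\times dP)$. By Fatou's lemma, $\E\int_0^T|Z|^pdt<\infty$. Define the continuous process
\[
K_t=\Yb_0-\Yb_t-\int_0^tf(s,\Yb_s,Z_s)\,ds+\int_0^tZ_s\,dB_s .
\]
Along a subsequence, $Z^n$ converges a.e. and the stochastic integrals converge uniformly a.s. Since $f^n(t,Y^n,Z^n)\ge-\kappa(1+|Y^n|)$, Fatou's lemma on each time interval shows that $K$ is nondecreasing.

\emph{Step 2: the defect vanishes.} Put $D=Y^n-\Yb$ and $\zeta=Z^n-Z$. Then $|D|\le c_0\eps_n$ and $dD=dK-\phi\,dt+\zeta\,dB$, where by \eqref{incr}
\[
\phi\le C\eps_n+C(1+|Z|)^{p-1}|\zeta|+C|\zeta|^p.
\]
On $\{|Z|>2^n\}$ we have $|\zeta|\le C|Z|$, so the last two terms are at most $C(1+|Z|)^p$. On $\{|Z|\le2^n\}$ we have $|\zeta|\le C2^n$, and by Young's inequality they are at most
\[
C2^{n(p-2)}|\zeta|^2+C2^{-n(p-2)}(1+|Z|)^{2p-2}.
\]
In both cases $\phi\le\eta^n+m|\zeta|^2$, with $m=C2^{n(p-2)}$ and
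\[
\eta^n=C\eps_n+C(1+|Z|)^p\min\{1,2^{-n}(1+|Z|)\}^{p-2}.
\]
Lemma \ref{Lexp} gives
\[
\E K_T\le e^{C\lambda_n}\Big(2c_0\eps_n+\E\int_0^T\eta^n_t\,dt\Big).
\]
The bracket tends to $0$ by dominated convergence, and $(\lambda_n)$ has a bounded subsequence by Lemma \ref{Lnum}. Hence $K=0$, and $(\Yb,Z)$ is a solution.

\emph{Step 3: minimality.} Let $f$ be convex in $z$, and let $(Y',Z')$ be a solution with $\sup(Y')^-\in L^{\infty-}$. The subgradients of $f(t,y,\cdot)$ at $Z^n_t$ are bounded by a constant $L_n$. Thus
\[
f^n(t,Y^n,Z^n)-f(t,Y',Z')\le\eps_n+\kappa|Y^n-Y'|+L_n|Z^n-Z'|.
\]
Theorem \ref{Tcomp} gives $Y^n\le Y'+c_0\eps_n$, and so $\Yb\le Y'$. This step does not use the condition on $\mu$. \qed

\subsection{Appearance of a singular drift: the ``$\beta<\alpha$'' case}
We prove Theorem \ref{T2}.2.

\emph{Step 1: explicit solutions.} Put
\[
v(x)=(2(p-1)x)^{-1/(p-1)},\qquad u(x)=\int_0^xv(a)\,da.
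\]
Then $\frac12v'+v^p=0$, and $u$ is a multiple of $x^\alpha$, so that $|u(x)-u(x')|\le u(|x-x'|)$. Let $\ell_t=\max_{s\le t}(-B_s)$ and $W_t=B_t+\ell_t\ge0$. The measure $d\ell$ is carried by $\{t:W_t=0\}$, a set of Lebesgue measure zero. For a locally Lipschitz function $\varrho$ on $[0,\infty)$ with $\inf\varrho>0$, define
\[
Y^\varrho_t=u(W_t+\varrho(\ell_t))-u(\varrho(\ell_t))-\int_0^{\ell_t}v(\varrho(a))\,da,\qquad Z^\varrho_t=v(W_t+\varrho(\ell_t)).
\]
In It\^o's formula the terms in $d\ell_t$ and in $d\varrho(\ell_t)$ cancel, because $W=0$ on their support. We get
\[
dY^\varrho=-|Z^\varrho|^pdt+Z^\varrho dB,\qquad Y_0^\varrho=0.
\]
As $Z^\varrho$ is bounded, this is a regular solution.

\emph{Step 2: the terminal value.} Define $\theta<1/2$ by $2\theta^\beta=1$. Let $E\subset[1,2]$ be the Cantor set whose $k$-th generation consists of $2^k$ intervals of length $\theta^k$. It is Lebesgue null, and its Cantor function $\psi$ is $\beta$-H\"older. Put
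\[
\rho(a)=\operatorname{dist}(a,E),\qquad G(a)=\int_0^av(\rho(x))\,dx.
\]
Since $\beta<\alpha$, we have $2\theta^\alpha<1$. Summing over the gaps, the integral of $v(\rho)$ over an interval of generation $k$ is at most
\[
\sum_{j\ge0}2^{j+1}u(\theta^{k+j})\le C\theta^{k\alpha}.
\]
An interval $J$ of length at most $\theta^k$ meets at most three intervals of generation $k$, and at most four components of the complement of their union. Each of these components contributes at most $2u(|J|)$ to $\int_Jv(\rho)$. Hence $G$ is finite and has modulus $C(r^\alpha+r)$. For $i\in\{0,1\}$ set
\[
\mathcal Y^i_t=u(W_t+\rho(\ell_t))-u(\rho(\ell_t))-G(\ell_t)-i\,\psi(\ell_t),
\]
and let $\xi=\mathcal Y^1_T$. The variables $W_T$ and $\ell_T$ are Lipschitz in the uniform norm. So $\xi$ is $\beta$-H\"older and belongs to $L^{\infty-}$.

\emph{Step 3: the limit process.} For $n\ge2$ let $\psi_n$ be a mollification of $\psi$ at scale $1/n$. Then $\psi_n\to\psi$ uniformly, and $\psi_n'\ge0$ vanishes where $\rho>1/n$. With $v(0)=\infty$, define $\varrho^i_n$ by
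\[
v(\varrho_n^i)=\min\{v(\rho),n\}+i\,\psi_n'.
\]
This function is locally Lipschitz and has a positive infimum. It equals $\rho\vee v^{-1}(n)$ where $\rho>1/n$, and is at most $n^{-1}\vee v^{-1}(n)$ elsewhere. Hence $\varrho^i_n\to\rho$ uniformly. Also $\int_0^av(\varrho_n^i)\to G(a)+i\psi(a)$ uniformly in $a$, because $\int_0^\infty(v(\rho)-n)^+\to0$. It follows that $Y^{\varrho^i_n}\to\mathcal Y^i$ uniformly in $(t,\omega)$. For $i=1$, Proposition \ref{Papp} shows that $\Yb=\mathcal Y^1$.

For $i=0$, the processes $Z^{\varrho^0_n}$ increase to $Z=v(W+\rho(\ell))$. The quantities $\E\int_0^T|Z^{\varrho^0_n}|^pdt=-\E Y_T^{\varrho^0_n}$ are bounded, so $\E\int_0^TZ^pdt<\infty$. Dominated convergence gives $d\mathcal Y^0=-Z^pdt+Z\,dB$. Consequently
\[
d\Yb_t=-Z_t^p\,dt-d\psi(\ell_t)+Z_t\,dB_t.
\]
The measure $d\psi(\ell_t)$ is singular with respect to $dt$, and it is nonzero on $\{\ell_T>2\}$. By uniqueness of the semimartingale decomposition, $\Yb$ is not the first component of a solution.

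\emph{Step 4: there is no minimal solution.} The process $\Yb$ is a continuous supersolution. Theorem \ref{T3}.1, which is proved independently below, gives solutions $Y^\eps\ge\Yb$ such that $Y^\eps_t\to\Yb_t$ as $\eps\to0$. A minimal solution would therefore lie below $\Yb$. By Step 3 of the preceding subsection it would also lie above $\Yb$. It would thus equal $\Yb$, which is impossible. \qed

\section{Solutions above a supersolution}
In this section $f=g(z)$ is continuous. We read \eqref{bsde} as the forward equation
\begin{equation}\label{fwd}
dY_t=-g(Z_t)\,dt+Z_t\,dB_t,
\end{equation}
in which $Z$ is a control. The following lemma brings $Y$ down to a supersolution quickly, with a sure bound on how far it rises on the way.

\begin{lemma}\label{Ldesc}
Assume that $\limsup_{|z|\to\infty}g(z)/|z|^2=+\infty$. Let $U$ be a supersolution and $\tau$ a stopping time. Let $y\ge U_\tau$ and $\gamma>0$ be $\F_\tau$-measurable, with $\tau+\gamma<T$. Then there are a stopping time $\tau'\in[\tau,\tau+\gamma]$ and a predictable $Z$ on $(\tau,\tau']$, with bounded paths and $g(Z)\ge|Z|^2$, such that the solution of \eqref{fwd} with $Y_\tau=y$ satisfies
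\[
U\le Y\le y+\gamma\quad\text{on }[\tau,\tau'],\qquad Y_{\tau'}=U_{\tau'}.
\]
\end{lemma}

\begin{proof}
Fix a sequence $(z^i)$ with $|z^i|\to\infty$, $g(z^i)/|z^i|^2\to\infty$ and $g(z^i)\ge|z^i|^2>0$. Put $\Xi^i_t=z^i\cdot B_t-g(z^i)t$ and $m_i=2g(z^i)/|z^i|^2$. The process $\exp(m_i\Xi^i)$ is a martingale, so $P(\sup\Xi^i\ge a)\le e^{-m_ia}$ for $a>0$. Also $\Xi^i_a\to-\infty$ in probability as $i\to\infty$. Hence, for each $a>0$ and $k\ge1$, there is a first index $i(a,k)$ such that
\[
P(\sup\Xi^i\ge a)+P(\Xi^i_a>-k)\le2^{-k}.
\]

Put $\gamma_k=2^{-k}\gamma$. Starting from $y$ at time $\tau$, run \eqref{fwd} in successive stages $k=1,2,\dots$. In stage $k$ take $Z=z^{i(\gamma_k,k)}$, until either $Y$ has risen by $\gamma_k$ from its level at the start of the stage, or a time $\gamma_k$ has elapsed. The total duration is at most $\gamma$, and $Y\le y+\gamma$ throughout.

By the strong Markov property and the Borel--Cantelli lemma, almost surely every stage with $k$ large ends at least $k$ below its starting level. The paths of $U$ are bounded, so the first time $\tau'$ at which $Y\le U$ occurs in some finite stage. Finally, $Y-U$ has no negative jumps. Hence $Y\ge U$ up to $\tau'$, with equality at $\tau'$.
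\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
1. A solution is a continuous supersolution, so the condition is necessary. Conversely, let $U$ be a supersolution with $U_{T-}=\xi$. We may assume that $\eps\le T$. Put $\gamma(t)=\eps(T-t)/4T$. Start from $\tau'_0=0$ and $Y_0=U_0$, and alternate the following two phases.
\begin{itemize}
\item From $\tau_j'$ on, take $Z=Z^U$, so that $Y_t-U_t=K_t-K_{\tau'_j}$. Continue until
\[
\tau_{j+1}=\inf\{t>\tau'_j:K_t-K_{\tau'_j}\ge\gamma(t)\}\wedge T.
\]
\item If $\tau_{j+1}<T$, apply Lemma \ref{Ldesc} with $\tau=\tau_{j+1}$, $y=Y_\tau$ and $\gamma=\gamma(\tau)$. This gives a time $\tau'_{j+1}<T$ at which $Y=U$.
\end{itemize}
Each phase of the first kind which ends before a time $t<T$ increases $K$ by at least $\gamma(t)$. So there are finitely many phases before $t$, and $Y$ is a continuous solution of \eqref{fwd} on $[0,T)$.

In a phase of the first kind, $0\le Y_t-U_t\le\gamma(t)$. In a phase of the second kind starting at $\tau$, the continuity of $Y$ gives $Y_\tau\le U_{\tau-}+\gamma(\tau)$. Hence
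\[
U_t\le Y_t\le U_{\tau-}+2\gamma(\tau),\qquad t-\tau\le\gamma(\tau)\le(T-\tau)/4.
\]
These bounds imply \eqref{tube}. They also show that $Y_t\to U_{T-}=\xi$ as $t\uparrow T$.

It remains to check integrability up to $T$. Let $J$ be the union of the phases of the second kind, and put $A_t=\int_0^t1_Jg(Z)\,ds$ and $M_t=\int_0^t1_JZ\,dB$. Then $\langle M\rangle\le A$. Off $J$ we have $Z=Z^U$, so the corresponding integrals converge as $t\uparrow T$. Since $Y$ converges, so does $M-A$. On $\{A_{T-}=\infty\}$ the law of large numbers for local martingales would give $M_t/A_t\to0$, and hence $M-A\to-\infty$. Therefore $A_{T-}<\infty$ and $\langle M\rangle_{T-}<\infty$ a.s., and $(Y,Z)$ is a solution.

2. By comparison, the processes $Y^{(n)}$ are uniformly bounded and increase with $n$. If $(Y,Z)$ is a solution with $Y$ bounded, then $g\ge g_n$ and Theorem \ref{Tcomp} give $Y^{(n)}\le Y$. Thus $Y^{(1)}\le\underline Y\le Y$, and $\underline Y_t\to\xi$ as $t\uparrow T$.

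For the converse we use Peng's monotonic limit theorem \cite{Pe}. It states that if continuous, square integrable supersolutions for a fixed Lipschitz generator increase to a process with square integrable supremum, then the limit is an rcll supersolution for that generator. For $n\ge k$, the process $Y^{(n)}$ is a supersolution for $g_k$. So $\underline Y$ is a supersolution for every $g_k$, and its martingale part does not depend on $k$. By monotone convergence it is a supersolution for $g$. If $\underline Y_{T-}=\xi$, part 1 provides a solution, which is bounded by \eqref{tube}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
If $|g(z)|\le C(1+|z|^2)$, this is Kobylanski's theorem \cite{Ko}. Otherwise, replacing $(\xi,g)$ by $(-\xi,-g(-\,\cdot))$ if necessary, we may assume that $\limsup g(z)/|z|^2=+\infty$. By Theorem \ref{T3} it suffices to construct a bounded supersolution with $U_{T-}=\xi$.

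The functionals $\varphi_n(x)=\sup_{x'}\{\varphi(x')-n\|x-x'\|_\infty\}$ are $n$-Lipschitz and decrease to $\varphi$. Let $t_n<T$, to be chosen below. For each signed coordinate vector $e$ and $t\ge t_n$, put $N^e_t=e\cdot(X_t-X_{t_n})$ and $M^e_t=\max_{t_n\le s\le t}N^e_s$. Define
\[
V^n_t=\varphi_n(X_{\cdot\wedge t_n})+n\sum_e\Big(M^e_t+n^{-2}\exp\big(-n^2(M^e_t-N^e_t)\big)\Big)+C_n(T-t).
\]
The terms in $dM^e$ cancel in It\^o's formula. So $V^n_t-C_n(T-t)$ is an It\^o process whose drift and diffusion coefficients are bounded by a constant $c_n$. We can take $c_n$ nondecreasing in $n$ and independent of $t_n$. With $C_n=c_n+\max_{|z|\le c_n}|g(z)|$, the process $V^n$ is a supersolution on $[t_n,T]$. Moreover $V^n\ge-\|\varphi\|_\infty$ and $V^n_T\ge\varphi_n(X)\ge\xi$.

Choose $t_n$ increasing to $T$ so fast that
\[
(T-t_n)(C_n+c_n^2)\le2^{-n},\qquad P\Big(\sup_{t\ge t_n}|X_t-X_{t_n}|>n^{-2}\Big)\le2^{-n}.
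\]
By the Borel--Cantelli lemma, $\sup_{t\ge t_n}|V^n_t-\xi|\to0$ a.s. Let $t_0=0$ and $V^0_t=\|\varphi\|_\infty+|g(0)|(T-t)$. Put $U_T=\xi$ and
\[
U_t=\min\{V^0_t,\dots,V^n_t\},\qquad t_n\le t<t_{n+1}.
\]
By Tanaka's formula, a minimum of continuous supersolutions is a supersolution. The jumps of $U$ are nonpositive, and $\int_{t_n}^{t_{n+1}}(|Z^U|^2+|g(Z^U)|)\,dt\le2^{-n}$ for $n\ge1$. Each $V^j_t$ tends to $V^j_T\ge\xi$ as $t\uparrow T$, and $V^j$ is uniformly close to $\xi$ on $[t_j,T]$ for large $j$. Hence $U_{T-}=\xi$, and $U$ is the required bounded supersolution.
\end{proof}

\section{Appendix: Comparison theorem}
This is the classical linearization argument, stated in the form used above. We recall two facts from \cite{Ka}. If $\|q\|_*<\infty$, then $\int_0^T|q|^2dt\in L^{\infty-}$. Moreover, the stochastic exponential of $\int q\,dB$ is then a martingale, and its terminal value belongs to $L^r$ for some $r>1$.

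\begin{theorem}\label{Tcomp}
Let $dD=-\phi\,dt+\zeta\,dB$ on $[t_0,T]$, with $\sup D^+\in L^{\infty-}$. Suppose that, for a constant $\eps\ge0$ and a predictable process $\Lambda\ge0$ with $\|\Lambda\|_*<\infty$,
\[
D_T\le\eps,\qquad\phi\le\eps+\kappa|D|+\Lambda|\zeta|.
\]
Then $D\le c_0\eps$ on $[t_0,T]$.
\end{theorem}

\begin{proof}
Put $q=\Lambda\zeta/|\zeta|$, with $q=0$ where $\zeta=0$ and before $t_0$. Let $Q$ be the probability under which $B-\int q\,ds$ is a Brownian motion. Fix $t\ge t_0$ and let $\Gamma_s=\exp(\kappa\int_t^s\operatorname{sgn}(D_r)\,dr)$. Then $\Gamma_sD_s+\eps\int_t^s\Gamma_r\,dr$ is a $Q$-local submartingale on $[t,T]$. By H\"older's inequality it is bounded above by a $Q$-integrable variable. Fatou's lemma gives
\[
D_t\le\E^Q_t\Big[\Gamma_TD_T+\eps\int_t^T\Gamma_r\,dr\Big]\le c_0\eps.\qedhere
\]
\end{proof}

\begin{corollary}\label{Ccomp}
Let $(Y^i,Z^i)$, $i=1,2$, be regular solutions for data $(\xi^i,f^i)$. Suppose that $f^2$ satisfies (A.1), that $|\xi^1-\xi^2|\le\eps$ and that $|f^1-f^2|\le\eps$. Then $\sup|Y^i|\in L^{\infty-}$ and $|Y^1-Y^2|\le c_0\eps$.
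\end{corollary}

\begin{proof}
We have $\int_0^T|Z^i|^{2p-2}dt\in L^{\infty-}$ and $|f^i(t,y,z)|\le C(1+|y|+|z|^p)$, with $2<p<2p-2$. Read the equation forward from the constant $Y^i_0$. Gronwall's lemma and the Burkholder--Davis--Gundy inequality give $\sup|Y^i|\in L^{\infty-}$. Now apply Theorem \ref{Tcomp} to $\pm(Y^1-Y^2)$, with $\Lambda=\kappa(1+|Z^1|+|Z^2|)^{p-1}$.
\end{proof}

\end{document}
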